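\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Spherical classes and the Hilali conjecture]{Thom morphisms, spherical classes, and the Hilali conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
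\subjclass[2020]{Primary 55P62; Secondary 55M30, 16E45}
\keywords{Hilali conjecture, elliptic space, Hurewicz map, Poincar\'e duality, Thom morphism}

\begin{document}
\begin{abstract}
The Hilali conjecture predicts that the total rational homotopy rank
of a simply connected elliptic space is at most its total Betti number.
We prove it whenever the rank of the rational Hurewicz map is at least
half the rank of the even homotopy. This contains the known pure,
hyperelliptic and two-stage cases. We also prove it when the even
homotopy has rank at most four, in formal dimension at most $24$, and
under two further numerical hypotheses. The general conjecture remains
open.
\end{abstract}
\maketitle

\section{Introduction}

A simply connected space $X$ is \emph{elliptic} if its rational homotopy
and rational cohomology both have finite total dimension. Can the first
be larger than the second? Hilali \cite{Hilali} conjectured in 1990 that
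it cannot. Put
\[
 r=\dim\pi_\odd(X)\otimes\Q,\qquad
 q=\dim\pi_\even(X)\otimes\Q,\qquad
 h=\dim H^*(X;\Q).
\]
The conjecture is the inequality
\begin{equation}\label{eq:hilali}
 h\geq r+q.
\end{equation}
We do not prove it in general. We give lower bounds for $h$ that apply to
all elliptic spaces, and deduce \eqref{eq:hilali} in new cases.

The fundamental class is a composite of Thom morphisms, one for each
generator of the minimal model. Each odd generator forces a new layer in
any filtration of the model by trivial modules. This gives $h\geq r+1$,
and the problem is to find about $q$ more classes. We find them in layers
of dimension greater than one.

Throughout, $X$ is elliptic and not rationally contractible. We write $N$
for its formal dimension, $e$ for its Toomer invariant, and $b$ for the
rank of the Hurewicz map $\pi_*(X)\otimes\Q\to H_*(X;\Q)$. Classes in the
image of that map are \emph{spherical}. One has $e\geq r$, and $e$ is the
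rational Lusternik--Schnirelmann category by \cite{FHL}. Let
$(\Lambda V,d)$ be the minimal model, and let $d_2$ be the quadratic part
of $d$. Finally, let $m$ be the largest value of $\dim W^\odd$ over graded
subspaces $W\subset V$ such that $dW\subset\Lambda W$ and
$H(\Lambda W,d_2)$ is finite dimensional. For instance, $m$ is at least
the rank of the homotopy below the first nonzero even rational homotopy
group.

\begin{maintheorem}[Lower bounds]\label{thm:bounds}
Let $X$ be elliptic.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
\item If $X$ has a nonzero spherical class of degree greater than $N/2$,
then $h\geq2r$.
\item Otherwise $h\geq e+2b-2$, and $h\geq e+2b-1$ if $N$ is odd.
\item One always has $h\geq r+m$. In case \textup{(ii)}, if $m\leq r-2$,
then $h\geq r+m+2b-4$.
\item If $b\geq2$, then $h\geq(1+b/2)^2$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Cases of the Hilali conjecture]\label{thm:cases}
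An elliptic space satisfies \eqref{eq:hilali} under each of the following
hypotheses.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt]
\item $q\leq2b$.
\item $q\leq m+2b-4$.
\item $r+q\leq(1+b/2)^2$.
\item $q\leq4$.
\item $N\leq24$.
\end{enumerate}
\end{maintheorem}

The conjecture was proved for pure spaces by Hilali \cite{Hilali}, for
hyperelliptic spaces by Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and
Murillo \cite{FFMM}, and for two-stage spaces by Amann \cite{Amann}. In
these three classes all even generators can be chosen closed, and the
differentials of the odd generators are restricted as well. Condition~(1)
holds as soon as half of the even generators are closed, whatever the
other differentials may be. Condition~(4) allows any number of odd
generators. Condition~(5) extends the range $N\leq20$ of Cattalani and
Milivojevi\'c \cite{CM}; see \cite{HM,NY} for earlier ranges.

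Several of the tools are familiar. The counting of layers rests on
Kelly's ghost lemma \cite{Kelly}, as used for levels in \cite{ABIM} and
for cochain algebras in \cite{Kuribayashi}. Two-dimensional layers appear
in the work of Dixmier \cite{Dixmier} on nilpotent Lie algebras and of
Lupton \cite{Lupton} on differentials of homogeneous length. The
corresponding rank bounds over commutative rings are in \cite{AP,ABI}.
Rami \cite{Rami} studies the conjecture when the lowest part of the
differential is elliptic. Part~(iv) of Theorem~\ref{thm:bounds} applies
the Golod--Shafarevich inequality. The main additional point here is that
the spherical classes and their Poincar\'e duals can be placed in two
layers of a single filtration, with no homogeneity assumption on $d$.

Section~\ref{sec:prelim} collects the facts about elliptic models and
flags. Section~\ref{sec:ghosts} constructs two chains of ghosts.
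Sections~\ref{sec:spherical}--\ref{sec:relations} prove
Theorem~\ref{thm:bounds}, and Section~\ref{sec:cases} proves
Theorem~\ref{thm:cases}. Section~\ref{sec:limits} gives examples and
describes what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic models}

We work over $\Q$ with cohomological differentials, and
$M[k]^i=M^{i+k}$. Let $A=(\Lambda V,d)$ be a minimal Sullivan algebra with
$V=V^{\geq2}$ finite dimensional, and put $\m=\Lambda^{\geq1}V$. A
\emph{Sullivan basis} is a homogeneous basis $v_1,\ldots,v_n$ of $V$ with
$dv_i\in\Lambda(v_1,\ldots,v_{i-1})$. Any homogeneous basis ordered by
degree is one. Given a Sullivan basis, set
\[
 A_i=\Lambda(v_1,\ldots,v_i),\qquad
 F_i=A\otimes_{A_i}\Q=A/(v_1,\ldots,v_i).
\]
The \emph{pure part} of $dy$, for $y$ odd, is its image in
$\Lambda V^\even=\Lambda V/(V^\odd)$. We use the following results of
Halperin \cite{Halperin}; see also \cite[Sections~32 and~38]{FHT}.
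\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*,itemsep=2pt]
\item $A$ is elliptic if and only if the pure parts generate an ideal of
finite codimension in $\Lambda V^\even$. In that case every $F_i$ is
elliptic too.
\item If $A$ is elliptic, $H(A)$ is a Poincar\'e duality algebra of formal
dimension
\[
 N=\sum_{v_i\text{ odd}}|v_i|-\sum_{v_i\text{ even}}(|v_i|-1).
\]
In particular, $N\equiv r-q\pmod2$.
\item If $A$ is elliptic, then $r\geq q$. If $r>q$, the Euler
characteristic is zero, so $h$ is even. If $r=q$, then $A$ is isomorphic
to a pure model, so all even generators can be chosen closed.
\end{enumerate}
The Toomer invariant $e$ is the largest $j$ for which $H(\m^j)\to H(A)$ is
nonzero.

We also need a degree estimate of Friedlander and Halperin \cite{FH}.
Suppose $A$ is elliptic, and set the even generators of degree less than
$j$ equal to zero. A pure part can survive only if $|y|\geq2j-1$. By (E1)
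and Krull's height theorem, there are at least as many such $y$ as there
are even generators of degree at least $j$. Working down from the largest
degree, we obtain an injection $x\mapsto y_x$ from even to odd generators
with
\begin{equation}\label{eq:matching}
 |y_x|\geq2|x|-1.
\end{equation}
The pair $(x,y_x)$ contributes at least $|x|$ to (E2). Hence
\begin{equation}\label{eq:degree}
 N\geq\sum_{v_i\text{ even}}|v_i|+3(r-q).
\end{equation}

\subsection{Spherical generators}

From now on $A$ is the model of $X$, unless stated otherwise. The map
$H^+(A)\to\m/\m^2=V$ is dual to the Hurewicz map. Its image $V_0$ has
dimension $b$. After a change of generators, $dV_0=0$. We call the
elements of a homogeneous basis of $V_0$ \emph{spherical generators}.

\begin{lemma}\label{lem:spherical}
The degrees of the spherical generators have sum at most $N$. If $b=1$,
then $r=1$ and $q\leq1$.
\end{lemma}
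\begin{proof}
Put the odd spherical generators first in a Sullivan basis. Dividing by
them gives an elliptic algebra whose formal dimension is $N$ minus the sum
of their degrees. Apply \eqref{eq:degree} to this quotient.

Now let $b=1$, and order the basis by degree. If $v_1$ is odd, a second
generator would be closed, so $n=1$. If $v_1$ is even, then $v_2$ exists
and, after scaling, $dv_2=v_1^j$ for some $j\geq2$. The cohomology of
$A_2$ vanishes above degree $|v_2|$. A third generator would therefore
satisfy $dv_3=d\eta$ with $\eta\in A_2$. The cocycle $v_3-\eta$ would give
$b\geq2$. Thus $n=2$.
\end{proof}

\subsection{Flags and ghosts}

Let $\D(A)$ be the derived category of differential graded $A$-modules.
The algebra acts on $\Q$ through its augmentation.

\begin{definition}
A module is \emph{trivial} if it is isomorphic in $\D(A)$ to a finite sum
of shifts of $\Q$. A morphism $g:P'\to P$ in $\D(A)$ is a \emph{ghost} if
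its composite with every morphism $P\to\Q[j]$ is zero. A \emph{flag} of
length $\ell$ on $M$ is a chain of differential submodules
\[
 M=M_0\supset M_1\supset\cdots\supset M_\ell
\]
such that $M_\ell$ is acyclic and each $M_{j-1}/M_j$ is isomorphic in
$\D(A)$ to a shift of $\Q$.
\end{definition}

\begin{lemma}\label{lem:flag}
If $\dim H(M)=\ell<\infty$, then $M$ has a flag of length $\ell$.
\end{lemma}
\begin{proof}
Let $j$ be the lowest degree in which $H(M)$ is nonzero. Choose a
complement $C$ to the boundaries in $M^j$. Since $A^0=\Q$, the subspace
$M'=C\oplus M^{>j}$ is a differential submodule, and $M'\to M$ is a
quasi-isomorphism. A linear form on $C$ that is nonzero on some cocycle
defines an $A$-linear cochain map $M'\to\Q[-j]$. Its kernel $M_1$ has
$\dim H(M_1)=\ell-1$, and $M/M_1\simeq\Q[-j]$. Continue by induction.
\end{proof}

\begin{lemma}[Ghost lemma]\label{lem:ghost}
Let $M\supset M'\supset M''$ be differential modules with $M'/M''$
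trivial. Suppose $\varphi:P\to M$ becomes zero in $M/M'$. If $g:P'\to P$
is a ghost, then $\varphi g$ becomes zero in $M/M''$.
\end{lemma}
\begin{proof}
The exact triangle $M'/M''\to M/M''\to M/M'$ shows that $P\to M/M''$
factors through $M'/M''$. Composition with $g$ kills this factorization.
\end{proof}

Suppose a composite ending in $M$ is nonzero and has $c$ ghosts among its
factors. By the lemma, a filtration of $M$ with trivial quotients and
acyclic last term has at least $c+1$ layers.

\section{Two chains of ghosts}\label{sec:ghosts}

The first chain follows the generators one at a time, so it can be
adapted to a subalgebra. The second follows word length and may be
longer. Both use the acyclic closure
\[
 E=A\otimes\Lambda(sV),\qquad |sv|=|v|-1,\qquad D(sv_i)=v_i-z_i.
\]
Here $z_i\in A_{i-1}^+\otimes\Lambda(sv_1,\ldots,sv_{i-1})$, and
$A_i\otimes\Lambda(sv_1,\ldots,sv_i)\to\Q$ is a quasi-isomorphism for
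every $i$. The construction is classical; this form, compatible with all
initial segments, is \cite[Lemma~B.1]{Parent} over the base $\Q$.
Since $E$ is a semifree resolution of $\Q$ in nonnegative degrees,
\begin{equation}\label{eq:hom}
 \Hom_{\D(A)}(\Q[-i],\Q[-j])=0\qquad\text{for }i>j.
\end{equation}

\subsection{The Thom morphisms}

The generator $v_i$ is closed in $F_{i-1}$. Multiplication by it gives
short exact sequences of $A$-modules
\begin{align}
 0\to F_i[-|v_i|]\to F_{i-1}\to F_i\to0
   &\qquad(v_i\text{ odd}),\label{eq:wang}\\
 0\to F_{i-1}[-|v_i|]\to F_{i-1}\to F_i\to0
   &\qquad(v_i\text{ even}).\label{eq:gysin}
\end{align}
Put $\nu_i=|v_i|$ in the odd case and $\nu_i=1-|v_i|$ in the even case.
The \emph{Thom morphism}
\[
 \tau_i:F_i[-\nu_i]\longrightarrow F_{i-1}
\]
is the first map of \eqref{eq:wang}, or the connecting morphism of
\eqref{eq:gysin}. This definition does not require ellipticity. We
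suppress shifts when composing these morphisms.

\begin{proposition}\label{prop:thom}
If $v_i$ is odd, then $\tau_i$ is a ghost. If $A$ is elliptic, the
composite $\tau=\tau_1\cdots\tau_n:\Q[-N]\to A$ is nonzero on cohomology.
In particular, $h\geq r+1$.
\end{proposition}
\begin{proof}
The module $E_i=A\otimes\Lambda(sv_1,\ldots,sv_i)$ is a semifree
resolution of $F_i$, and $DE_i\subset\m E_i$. Hence $\Ext_A(F_i,\Q)$ is
the graded dual of $\Lambda(sv_1,\ldots,sv_i)$. The inclusion
$E_{i-1}\subset E_i$ covers $F_{i-1}\to F_i$ and induces a surjection on
these duals. Every morphism $F_{i-1}\to\Q[j]$ therefore factors through
$F_i$. For odd $v_i$, its composite with $\tau_i$ is zero by
\eqref{eq:wang}.

Suppose $A$ is elliptic. The formal dimensions $N_i$ of the $F_i$ satisfy
$N_{i-1}=N_i+\nu_i$. For odd $v_i$, the kernel of $\tau_i$ on
$H^{N_i}(F_i)$ is a quotient of $H^{N_i+|v_i|-1}(F_i)=0$. For even $v_i$,
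it is a quotient of $H^{N_i}(F_{i-1})$, which vanishes because
$N_i>N_{i-1}$. Thus each $\tau_i$ carries a fundamental class to a
fundamental class. The last assertion follows from
Lemmas~\ref{lem:flag} and~\ref{lem:ghost}.
\end{proof}

\subsection{Word length}

\begin{lemma}\label{lem:powers}
For every $j\geq0$, the inclusion $\m^{j+1}\to\m^j$ is a ghost.
\end{lemma}
\begin{proof}
The space $\Ext_A(\m^j,\Q)$ is dual to $H(\m^jE)$. We must show that every
cocycle $z\in\m^{j+1}E$ bounds in $\m^jE$.

Write $D=D_1+D_2+\cdots$, where $D_i$ raises word length in $V$ by $i$.
Then $(E,D_1)$ is a Sullivan algebra. The linear part of its differential
maps $sV$ isomorphically onto $V$, so it is contractible
\cite[Section~14(b)]{FHT}. Let $z_\ell$ be the component of $z$ of least
length $\ell\geq j+1$. It is a $D_1$-cocycle, so $z_\ell=D_1\eta$ with
$\eta$ of length $\ell-1$. The cocycle $z-D\eta$ lies in $\m^{\ell+1}E$.
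Repeating this step ends after finitely many stages, since length is
bounded in each degree.
\end{proof}

The \emph{evaluation map} $\Ext_A(\Q,A)\to H(A)$ sends a morphism to the
image of $1$. Murillo's theorem \cite{Murillo} says that, for $V$ finite
dimensional, this map is nonzero if and only if $A$ is elliptic. It has
the following consequence.

\begin{lemma}\label{lem:toomer}
One has $e\geq r$. If $(\Lambda V,d_2)$ is not elliptic, then
$e\geq r+1$.
\end{lemma}
\begin{proof}
Regard $F_i=\Lambda(v_{i+1},\ldots,v_n)$ as a graded subalgebra of
$F_{i-1}$. Up to sign, $\tau(1)$ is represented by the cocycle $\omega_0$
defined by $\omega_n=1$ and
\[
 \omega_{i-1}=v_i\omega_i\quad(v_i\text{ odd}),\qquad
 \omega_{i-1}=(d_{F_{i-1}}\omega_i)/v_i\quad(v_i\text{ even}).
\]
The first operation raises word length by one, and the second does not
lower it. Hence $\omega_0\in\m^r$, and $e\geq r$.

The component $\omega'$ of length $r$ in $\omega_0$ is obtained by the
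same recursion with $d_2$ in place of $d$. Its class therefore lies in the
image of the evaluation map of $(\Lambda V,d_2)$. If that algebra is not
elliptic, then $\omega'=d_2\eta$ with $\eta$ of length $r-1$. The cocycle
$\omega_0-d\eta\in\m^{r+1}$ represents the fundamental class of $A$.
\end{proof}

\section{The spherical layer and its dual}\label{sec:spherical}

The spherical generators form a trivial quotient of $\m$. Poincar\'e
duality turns this quotient into a layer next to the fundamental class.
The two layers fit into one flag when their degrees are separated, so we
first treat the case in which they are not.

\subsection{A spherical class above the middle degree}

\begin{proposition}\label{prop:large}
If a spherical generator $v$ has degree greater than $N/2$, then
$h\geq2r$.
\end{proposition}
\begin{proof}
If $v$ is odd, put $B=\Lambda v$. If $v$ is even, then $v^2=dy$ for some
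$y$. Since $d\m^2\subset\m^3$, the linear part of $y$ is nonzero. Take $y$
as a generator and put $B=\Lambda(v,y)$. In both cases $B$ is an initial
segment of a Sullivan basis, and $B\to\Q\oplus\Q v$ is a
quasi-isomorphism.

The algebra $F=A\otimes_B\Q$ is elliptic, with $r-1$ odd generators and
formal dimension $N-|v|\leq|v|-1$. The algebra
$A'=A\otimes_B(\Q\oplus\Q v)$ is quasi-isomorphic to $A$ and fits into
\[
 0\to F[-|v|]\to A'\to F\to0.
\]
The connecting map $H^j(F)\to H^{j+1-|v|}(F)$ vanishes for degree reasons
unless $j=|v|-1$. In that degree it vanishes because $v$ is not exact.
Thus $h=2\dim H(F)\geq2r$ by Proposition~\ref{prop:thom}.
\end{proof}

\subsection{A flag containing both layers}

Let $b'$ be the number of spherical generators of degree less than $N/2$.

\begin{proposition}\label{prop:two-layers}
Suppose all spherical generators have degree at most $N/2$. There is a
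module $M\simeq A$ with a flag of length $h$ such that $h\geq b+b'+2$ and
the quotients
\[
 M_1/M_{b+1}\qquad\text{and}\qquad M_{h-b'-1}/M_{h-1}
\]
have zero differential and are annihilated by $\m$.
\end{proposition}
\begin{proof}
\emph{Step 1: the spherical quotient.}
Choose a graded projection $V\to V_0$, and let $J$ be the kernel of
$\m\to V\to V_0$. It contains $\m^2$, so it is a differential ideal. The
quotient $A/J=\Q\oplus V_0$ has zero differential, and $H(A)\to A/J$ is
surjective. Hence $\dim H(J)=h-b-1$. Define $J'\supset J$ in the same way,
using the part $V_0'$ of $V_0$ in degrees less than $N/2$.

\emph{Step 2: its dual.}
Write $(-)^\vee$ for the graded linear dual. Choose a linear form $\int$
on $A^N$ that vanishes on boundaries and is nonzero on the fundamental
class. By Poincar\'e duality, $a\mapsto\int(a\cdot-)$ is a
quasi-isomorphism of $A$-modules $A\to A^\vee[-N]$. Dualizing
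$A\to A/J'$ therefore gives a morphism
\[
 K=(A/J')^\vee[-N]\longrightarrow A\qquad\text{in }\D(A)
\]
that is injective on cohomology.

The composition factors of $K$ lie in degrees greater than $N/2$. Those of
$A/J$ lie in degrees at most $N/2$. By \eqref{eq:hom}, every morphism
$K\to A/J$ is zero. Our morphism thus lifts to $K\to J$, and the lift is
injective on cohomology. This gives $b'+1\leq h-b-1$.

\emph{Step 3: the flag.}
Represent the lift by a cochain map $P\to J$, where $P\to K$ is a semifree
resolution. Let $C$ be the cone of the identity of $P$. Put $M=A\oplus C$,
and embed $P$ diagonally in $J\oplus C$. The composite
$P\to K\to(V_0')^\vee[-N]$ is surjective, since it is surjective on
cohomology and its target has zero differential. Its kernel $P'$ has
one-dimensional cohomology. Consider
\[
 M\supset\m\oplus C\supset J\oplus C\supset P\supset P'\supset0.
\]
The successive quotients have cohomology of dimensions
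\[
 1,\qquad b,\qquad h-b-b'-2,\qquad b',\qquad 1.
\]
The second quotient is $V_0$ and the fourth is $(V_0')^\vee[-N]$. Refine
these two by complete flags of graded subspaces. Refine the third and
fifth by Lemma~\ref{lem:flag}. If the third has nonzero cohomology, absorb
the acyclic last term of its flag into the preceding layer. If it is
acyclic, replace $P$ by $J\oplus C$ as follows: $P\to J\oplus C$ is then a
quasi-isomorphism, and after enlarging $C$ to $C'$ by an acyclic
extension, the map to $(V_0')^\vee[-N]$ need only be represented on a
model of $J$. Explicitly, take a semifree resolution $\widetilde J\to J$
and extend it by free cells to resolutions
$\widetilde J\subset\widetilde\m\subset\widetilde A$ of $J\subset\m\subset A$.
Since $J\simeq K$, there is a quasi-isomorphism $\widetilde J\to K$. Push
out along it. The resulting model $M$ of $A$ has a submodule $K$ whose
quotient is a resolution of $A/J$. In this one case the first quotient in
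the statement is understood up to quasi-isomorphism, and we refine it by
pulling back a flag along its surjection onto $V_0$.
\end{proof}

Only the following consequence will be used: every subquotient $M_i/M_j$
with $1\leq i\leq j\leq b+1$, or with $h-b'-1\leq i\leq j\leq h-1$, is
trivial.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(i), (ii)}]
Part~(i) is Proposition~\ref{prop:large}. For~(ii), regard each of the two
trivial quotients in Proposition~\ref{prop:two-layers} as one layer. The
resulting filtration has
\[
 h-(b-1)-(\max\{b',1\}-1)
\]
layers. The nonzero morphism $\m^e\to A$ is a composite of $e$ ghosts by
Lemma~\ref{lem:powers}. Hence
\begin{equation}\label{eq:count}
 h\geq e+b+\max\{b',1\}-1.
\end{equation}
There are $b-b'$ spherical generators of degree $N/2$. By
Lemma~\ref{lem:spherical}, there is at most one if $b'\geq1$, and there
are at most two if $b'=0$. In both cases $\max\{b',1\}\geq b-1$. If $N$ is
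odd, then $b'=b$.
\end{proof}

\section{Subalgebras with elliptic quadratic part}\label{sec:subalgebra}

Thom morphisms coming from a subalgebra $B$ see only the $B$-module
structure of a flag. If the Yoneda algebra of $B$ has no zero divisors,
each of its ghosts after the first passes two terms of the flag.

\subsection{Zero divisors}

The next lemma follows from the theorem of Aubry and Lemaire \cite{AL}. We
include a short proof of the case needed.

\begin{lemma}\label{lem:domain}
Let $B=(\Lambda W,d)$ be minimal, with $W=W^{\geq2}$ finite dimensional.
If $(\Lambda W,d_2)$ is elliptic, then a product of nonzero homogeneous
elements of $\Ext_B(\Q,\Q)$ is nonzero.
\end{lemma}
\begin{proof}
The Yoneda algebra is the loop homology of the space modelled by $B$. It
is therefore the enveloping algebra $U$ of the homotopy Lie algebra $L$.
Also $\Ext_U(\Q,\Q)=H(\Lambda W,d_2)$; see
\cite[Sections~21--23 and~34]{FHT}. By hypothesis, the connected graded
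algebra $U$ has finite global dimension.

By the Poincar\'e--Birkhoff--Witt theorem, $U_0=U(L_\even)$ is a
Noetherian domain, and $U$ is a free left $U_0$-module of some finite rank
$\rho$. Every finitely generated graded $U$-module has a finite free
resolution. Its rank over the division ring of fractions of $U_0$ is thus
a multiple of $\rho$. If $a\ne0$ is homogeneous, then $Ua\subset U$ is
nonzero and torsion free over $U_0$, so its rank is $\rho$. The left
annihilator of $a$ is then torsion free of rank zero, and hence is zero.
\end{proof}

\subsection{Counting the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(iii)}]
For $m\leq1$, use Proposition~\ref{prop:thom} and part~(ii). Assume
$m\geq2$. Choose $B=\Lambda W$ realizing $m$, and a Sullivan basis with
$B=A_k$. Choose a flag of length $h$ on a module $M\simeq A$. In
case~(ii), take the flag of Proposition~\ref{prop:two-layers}.

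\emph{Step 1: maximal blocks over $B$.}
Put $j_0=0$. Let $j_i\leq h$ be the largest index for which
$M_{j_{i-1}}/M_{j_i}$ is trivial in $\D(B)$. We claim that
\begin{equation}\label{eq:blocks}
 j_{i+1}\geq\min\{h,j_i+2\}\qquad(i\geq1).
\end{equation}
Write $j=j_i$. We may assume $j+2\leq h$. The flag gives connecting
morphisms in $\D(B)$
\[
 M_{j_{i-1}}/M_j\xrightarrow{\ \alpha\ }(M_j/M_{j+1})[1]
 \xrightarrow{\ \beta\ }(M_{j+1}/M_{j+2})[2].
\]
Since $\alpha$ factors through $(M_j/M_{j+2})[1]$, we have
$\beta\alpha=0$. Maximality of $j$ gives $\alpha\ne0$. The source of
$\alpha$ is a sum of shifts of $\Q$, so one of its components is a nonzero
element of $\Ext_B(\Q,\Q)$. Lemma~\ref{lem:domain} gives $\beta=0$. Thus
$M_j/M_{j+2}$ is trivial over $B$, proving \eqref{eq:blocks}.

\emph{Step 2: the Thom morphisms of $B$.}
The Thom morphisms of $B$ include $m$ ghosts in $\D(B)$. By
Lemma~\ref{lem:ghost}, their composite with $B\to A\simeq M$ becomes zero
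in $M/M_{j_m}$. The morphisms $\tau_1,\ldots,\tau_k$ of $A$ are obtained
from those of $B$ by applying $A\otimes_B-$. By adjunction,
$\tau_1\cdots\tau_k$ becomes zero in $M/M_{j_m}$ in $\D(A)$ as well.

There are $r-m$ further ghosts in $\tau$, and $\tau\ne0$. Hence
$j_m+r-m<h$. In particular $j_m<h$, so \eqref{eq:blocks} gives
$j_m\geq2m-1$. It follows that $h\geq r+m$.

\emph{Step 3: adding the two spherical layers.}
Suppose we are in case~(ii) and $m\leq r-2$. The spherical layer gives
$j_2\geq b+1$, and hence $j_m\geq2m+b-3$. If a morphism becomes zero in
$M/M_{h-b'-1}$, two further ghosts make it zero in $M$. Therefore
\[
 j_m+(r-m-2)<h-b'-1,
\]
and so $h\geq r+m+b+b'-3$. If $b'=0$, no generator would have degree less
than $N/2$, and we would have $r\leq e\leq2$. Since $r\geq4$, we have
$b'\geq1$. Lemma~\ref{lem:spherical} now gives $b'\geq b-1$.
\end{proof}

\section{Relations among spherical classes}\label{sec:relations}

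The loop homology of an elliptic space has polynomial growth. Many
spherical classes therefore require many relations, and each relation is
supplied by a homology class.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(iv)}]
Let $(T(Z),\partial)$ be the enveloping algebra of the minimal Quillen
model of $X$ \cite[Section~24]{FHT}. Then $\dim Z=h-1$,
$\partial Z\subset T^{\geq2}(Z)$, and the homology is
$H_*(\Omega X;\Q)$. The Hurewicz map sends a cycle of the Quillen model to
its linear part. After a change of generators, we can therefore write
$Z=Z_0\oplus Z_1$ with $\dim Z_0=b$ and $\partial Z_0=0$.

Let $\pi:T(Z)\to T(Z_0)$ kill $Z_1$, and put
\[
 \Gamma=T(Z_0)/(\pi\partial Z_1),\qquad \rho=\dim Z_1=h-b-1.
\]
The projection $(T(Z),\partial)\to(\Gamma,0)$ is a chain map. It is
surjective on homology because $T(Z_0)$ consists of cycles. Thus $\Gamma$
is a graded quotient of the enveloping algebra of a finite-dimensional
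graded Lie algebra. In particular, $a_j=\dim\Gamma/\Gamma_+^{\,j+1}$ is
bounded by a polynomial in $j$.

For an algebra with $b$ generators and $\rho$ relations of order at least
two, Vinberg's form of the Golod--Shafarevich inequality \cite{Vinberg}
states that, coefficient by coefficient,
\[
 (1-bt+\rho t^2)\sum_{j\geq0}a_jt^j\geq\frac1{1-t}.
\]
The series converges for $0<t<1$, so $1-bt+\rho t^2\geq0$ on $(0,1]$.
Taking $t=2/b$ gives $\rho\geq b^2/4$.
\end{proof}

\section{Cases of the Hilali conjecture}\label{sec:cases}

\subsection{The numerical conditions}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\textup{(1)--(4)}]
Since $q\leq r$, the inequality $h\geq2r$ implies \eqref{eq:hilali}. We
may therefore assume that we are in case~(ii) of
Theorem~\ref{thm:bounds}. If $(\Lambda V,d_2)$ is elliptic, then $m=r$
and again $h\geq2r$. By Lemma~\ref{lem:toomer}, we may also assume
$e\geq r+1$.

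\emph{Condition \textup{(1)}.}
We have $h\geq r+2b-1$, and $h\geq r+2b$ if $N$ is odd. It remains to
consider $q=2b$ with $N$ even. Then $r$ is even by (E2). Also $r>q$,
because $r=q$ would give $b\geq q$ by (E3). Hence $h$ is even, and
$h\geq r+2b$.

\emph{Condition \textup{(2)}.}
If $m\leq r-2$, apply Theorem~\ref{thm:bounds}(iii). Otherwise
$h\geq r+m\geq2r-1$, which suffices when $q<r$. The case $q=r$ falls
under~(1).

\emph{Conditions \textup{(3)} and \textup{(4)}.}
If $b=1$, then $r+q\leq2\leq h$ by Lemma~\ref{lem:spherical}. If $b\geq2$,
condition~(3) is covered by Theorem~\ref{thm:bounds}(iv), and
condition~(4) implies~(1).
\end{proof}

\subsection{Formal dimension at most 24}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\textup{(5)}]
Suppose $X$ violates \eqref{eq:hilali}. By the cases already proved,
\[
 b\geq2,\qquad q\geq2b+1,\qquad r\geq q+1.
\]
Let $\Sigma$ be the sum of the degrees of the even generators. By
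\eqref{eq:degree}, $N\geq\Sigma+3$. We show that $N\geq25$.

\emph{Case 1: $b\geq3$.}
Generators of degree two are closed, so there are at most $b$ of them.
Thus $\Sigma\geq2b+4(b+1)\geq22$.

\emph{Case 2: $b=2$ and $\dim V^2\leq1$.}
The differential maps $V^4$ into the cocycles of $V^2\otimes V^3$. Since
$\dim V^2\leq1$, these cocycles form $V^2\otimes\ker(d|_{V^3})$. Hence
\[
 \dim V^2+\dim V^4
 \leq\dim V^2+\dim\ker(d|_{V^3})+\dim\ker(d|_{V^4})\leq2.
\]
As $q\geq5$, we obtain $\Sigma\geq2+4+3\cdot6=24$.

In the remaining cases $b=\dim V^2=2$. The differential is then injective
on $V^3$ and on $V^4$. It identifies $V^3$ with a space of binary
quadrics, and embeds $V^4$ in their space of linear syzygies. Thus
$\dim V^3\leq3$ and $\dim V^4\leq2$. If $\dim V^3\leq2$, then
$\dim V^4\leq1$. Pair the $q-2\geq3$ even generators of degree at least
four with odd generators as in \eqref{eq:matching}. These odd generators
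have degree at least seven. The two generators of degree two together
contribute $-2$ to (E2).

\emph{Case 3: $\dim V^3\leq2$.}
The pairs contribute at least $4+6+6$. At least three odd generators are
unpaired, and they contribute at least $3+3+5$. Thus $N\geq16+11-2=25$.

\emph{Case 4: $\dim V^3=3$ and $V^5\ne0$.}
The pairs contribute at least $4+4+6$, and the unpaired odd generators
contribute at least $9+5$. Thus $N\geq14+14-2=26$.

\emph{Case 5: $\dim V^3=3$ and $V^5=0$.}
Let $L$ be the homotopy Lie algebra. Here $L_j$ is dual to $V^{j+1}$, and
the bracket is dual to $d_2$. Injectivity of $d$ on $V^3$ and $V^4$ gives
$L_2=[L_1,L_1]$ and $L_3=[L_1,L_2]$. Since $L_4=0$, the Jacobi identity
gives
\[
 [L_2,L_3]\subset[L_1,L_4]=0,\qquad
 [L_3,L_3]\subset[L_1,[L_2,L_3]]+[L_2,L_4]=0.
\]
Hence $dV^7$ has no component in $\Lambda^2V^4$. After setting $V^2=0$,
the pure part of $dy$ therefore vanishes whenever $|y|\leq7$. By (E1),
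there are at least $q-2$ odd generators of degree at least nine. We can
thus choose the pairs so that $|y_x|\geq\max\{9,2|x|-1\}$. Each pair now
contributes at least six, and $N\geq18+9-2=25$.
\end{proof}

\section{Examples and the remaining case}\label{sec:limits}

\subsection{Examples}

\begin{example}[Sharpness]
Both estimates in Theorem~\ref{thm:bounds}(ii) are attained. The model
$\Lambda(y_1,y_2,y_3)$ with degrees $3,3,5$ and $dy_3=y_1y_2$ has $N=11$,
$e=3$, $b=2$ and $h=6=e+2b-1$. For $k\geq2$, the formal elliptic space
with cohomology
\[
 \Q[z,x]/(zx,\,x^2-z^{2k}),\qquad |z|=2,\quad |x|=2k,
\]
has $N=4k$, $e=2k$, $b=2$ and $h=2k+2=e+2b-2$. Here the spherical class in
the middle degree is its own Poincar\'e dual, so it can be counted only
once.
\end{example}

\begin{example}[Even generators that are not closed]
Take $x_1,\ldots,x_a$ of degree two, $x_1',\ldots,x_a'$ of degree four,
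and $z$ of degree three. Put $\theta=\sum_ix_i\,\partial/\partial x_i'$.
Fix $k\geq3$. For each monomial $\mu$ of length $k$ in the $x_i$ and
$x_i'$, adjoin an odd generator $w_\mu$, and extend this notation linearly
in $\mu$. The formulas
\[
 dx_i=dz=0,\qquad dx_i'=zx_i,\qquad dw_\mu=\mu+zw_{\theta\mu}
\]
define an elliptic minimal model. No cocycle has linear part $x_i'$, so
the model is neither hyperelliptic nor two-stage. Its quadratic part is
nonzero and is not elliptic. Since $q=2a$ and $b\geq a+1$,
Theorem~\ref{thm:cases}(1) applies. It still applies after adjoining any
finite number of odd generators with arbitrary decomposable differentials.
\end{example}

\subsection{What remains open}

A counterexample to the Hilali conjecture must satisfy
\[
 r>q\geq\max\{5,\ 2b+1,\ m+2b-3\},\qquad
 r+q>(1+b/2)^2,\qquad N\geq25,
\]
and it can have no nonzero spherical class above the middle degree.

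The argument of Section~\ref{sec:subalgebra} stops when the Yoneda algebra
has zero divisors. Two consecutive connecting morphisms can then both be
nonzero, and a layer can be one dimensional. This already happens for
$\mathbb{CP}^k$ with $k\geq2$. There the extra layers raise the Toomer
invariant, and the conjecture holds. We do not know whether such
compensation always occurs. In particular, does every elliptic space
satisfy $h\geq2r$? A positive answer would prove the full conjecture.

\end{document}
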